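# A short proof of polynomial bounds for large Bernoulli sections of $\ell_1^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artstein-Avidan, Friedland, Milman and Sodin proved that a random $(1+\delta)n\times n$ sign matrix embeds $\ell_2^n$ into $\ell_1^{(1+\delta)n}$ with distortion polynomial in $1/\delta$. Their proof rests on a quantitative Bai–Yin theorem. We give a short, self-contained proof of both results, with better bounds. The main step is the triangle inequality, applied to vectors whose coordinates are low-degree polynomials in the entries of the matrix. The proof uses no path counting, nets, small-ball estimates or Gaussian comparison.

## 1. Introduction

Let $X$ be an $N\times n$ matrix of independent uniform signs, and put $W=X^{\mathsf T}X$. We write $|x|$ for the Euclidean norm and $\|x\|_1$ for the $\ell_1$ norm. Logarithms are natural.

The paper [1] proves the following two statements, with universal constants $c,C,\delta_0>0$. The first is its title result, and the second is the main ingredient.

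**(S) Sections** [1, Theorem 9]. If $N=(1+\delta)n$ and $Cn^{-1/6}\log n<\delta<\delta_0$, then with probability greater than $1-\exp(-c\delta n^{1/6})$,
$$\frac1N\|Xx\|_1\ge \frac{c\,\delta^{5/2}}{\log(1/\delta)}\,|x|\qquad\text{for all }x\in\mathbb R^n.$$

**(E) Edges** [1, Theorem 1]. If $y=n/N<1$ and $C\log^2N/(\sqrt y\,N^{1/3})\le\varepsilon\le1$, then the probability that $W/N$ has an eigenvalue outside
$$\big[(1-\sqrt y)^2-\varepsilon,\ (1+\sqrt y)^2+\varepsilon\big]$$
is less than $\exp(-c\,n^{1/6}\varepsilon^{1/2})$.

We prove the following stronger statements.

**Theorem 1.** *Let $N=(1+\delta)n$ with $0<\delta\le1$. With probability at least $1-30n\,e^{-\delta^2n/640}$,*
$$\frac1N\|Xx\|_1\ge\frac{\delta^2}{3000\sqrt{\log(e/\delta)}}\,|x|\qquad\text{for all }x\in\mathbb R^n.$$

**Theorem 2.** *For $N\ge n$ and $0<t\le1$,*
$$\mathbb P\Big\{\|W-(N+n)I\|_{\rm op}\ge2\sqrt{Nn}\,(1+t)\Big\}\le30n\,e^{-nt^{3/2}/10}.$$

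Section 6 checks that they imply (S) and (E) over the full ranges of parameters.

### Previous proofs

The proof of (E) in [1] follows Bai and Yin [2]. It expresses polynomials of $W$ as sums over non-backtracking paths, and counts the paths by cutting them into fragments. To deduce (S), it splits the rows into two groups and uses Schütt's entropy theorem, a net argument, and the Bernstein and Chernoff inequalities. The earlier bound of [3] was exponential in $1/\delta$.

There are several other routes.

* **Refined path counting.** Sodin [4] recast the method in terms of orthogonal polynomials. Feldheim and Sodin [5] classified the paths by diagrams. They obtained Tracy–Widom limits, and tail bounds with the exponent of Theorem 2 and better prefactors.
* **Small-ball estimates.** Rudelson [6] proved polynomial bounds for sections given by subgaussian matrices. Using Littlewood–Offord theory, Rudelson and Vershynin [7] proved the optimal estimate
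$$\mathbb P\{s_{\min}(X)\le\eta(\sqrt N-\sqrt{n-1})\}\le(C\eta)^{N-n+1}+e^{-cN}.$$
This does not locate the edge as (E) does. Substituted for Step 1 of Section 4, however, it would improve our $\delta^2$ to $\delta^{3/2}$, at the price of a much harder proof.
* **Barrier and comparison methods.** Chafaï and Tikhomirov [8] proved the asymptotic Bai–Yin theorem by rank-one updates. Non-asymptotic bounds at both edges follow from the universality theory of Brailovskaya and van Handel [9] together with Gaussian estimates. Tropp's comparison theorem [10], based on Stahl's theorem, gives the upper edge. At the lower edge it gives $1-2\sqrt y$, which is negative for almost square matrices.

### What is new, and what is borrowed

The contribution is the proof; the bounds improve on [1], but I do not claim that they are the best known. Lemma 3 replaces all the combinatorics of [1] by one commutation identity. A union bound over deleted rows replaces its geometric argument. The only outside tools are the finite-dimensional spectral theorem, Markov's inequality and the definition of the Chebyshev polynomials.

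Splitting multiplication by a random variable into a raising part and a lowering part is classical. It has recently been used to bound norms of random matrices by Basu, Kothari and Midha [11], by Heidary [12], and by Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [13]. In particular, [12] contains an upper estimate of the form "dimension plus degree" and applies it to matrices of large aspect ratio. I claim no novelty for this formalism or for such upper estimates.

The point here is that the raising part is also bounded *below*, with the sharp constant. The reverse triangle inequality then gives the lower edge $\sqrt N-\sqrt n$ directly, even for almost square matrices. I have not seen this proof of the lower edge elsewhere.

The other devices are standard. The compression in Lemma 4 is the one behind the Lanczos method, and Chebyshev polynomials detect outlying eigenvalues in [1] too. Deleting the largest coordinates is the usual link between spread subspaces and Euclidean sections [14]. A union bound over deleted rows appears in the study of erasure-robust frames [15].

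## 2. The Bai–Yin bounds for low-degree vectors

For scalar- or vector-valued functions of $X$, put $\langle f,g\rangle=\mathbb E[f\cdot g]$ and $\|f\|^2=\mathbb E|f|^2$. The monomials
$$\chi_S=\prod_{e\in S}X_e,\qquad S\subseteq[N]\times[n],$$
form an orthonormal basis of the scalar functions. A function has *degree at most $k$* if each of its coordinates is a linear combination of the $\chi_S$ with $|S|\le k$. Here $k$ need not be an integer.

**Lemma 3.** *Let $0\le k\le N$. Every $\mathbb R^n$-valued function $f$ of degree at most $k$ satisfies*
$$\big(\sqrt{N-k}-\sqrt{n+k}\big)\|f\|\ \le\ \|Xf\|\ \le\ \big(\sqrt{N+k}+\sqrt{n+k}\big)\|f\|.$$

*Proof.* Let $D_e$ delete the variable $X_e$: it sends $\chi_S$ to $\chi_{S\setminus\{e\}}$ if $e\in S$, and to $0$ otherwise. Its adjoint $D_e^*$ sends $\chi_S$ to $\chi_{S\cup\{e\}}$ if $e\notin S$, and to $0$ otherwise. Checking on monomials, multiplication by $X_e$ equals $D_e^*+D_e$, and
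$$D_eD_e^*=I-D_e^*D_e,\qquad D_eD_{e'}^*=D_{e'}^*D_e\quad(e\ne e').\tag{1}$$
Also $\sum_eD_e^*D_e\chi_S=|S|\chi_S$. Hence $\sum_e\|D_eh\|^2\le k\|h\|^2$ for every scalar function $h$ of degree at most $k$.

Write $Xf=Af+Bf$, where
$$(Af)_i=\sum_{j=1}^nD_{ij}^*f_j,\qquad(Bf)_i=\sum_{j=1}^nD_{ij}f_j.$$
By (1),
$$\|Af\|^2=\sum_{i,j,l}\langle f_j,D_{ij}D_{il}^*f_l\rangle=N\|f\|^2+\sum_{i,j,l}\pm\langle D_{il}f_j,D_{ij}f_l\rangle,$$
with a minus sign exactly when $j=l$. By Cauchy–Schwarz, the last sum has absolute value at most $\sum_j\sum_{i,l}\|D_{il}f_j\|^2\le k\|f\|^2$. Therefore
$$(N-k)\|f\|^2\le\|Af\|^2\le(N+k)\|f\|^2.\tag{2}$$
This calculation used no relation between $N$, $n$ and $k$.

The adjoint of $B$ is given by $(B^*g)_j=\sum_iD_{ij}^*g_i$. This is the operator $A$ for the transposed matrix, so (2) gives $\|B^*g\|\le\sqrt{n+k}\,\|g\|$ whenever $g$ has degree at most $k$. Taking $g=Bf$,
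$$\|Bf\|^2=\langle f,B^*Bf\rangle\le\sqrt{n+k}\,\|f\|\,\|Bf\|.$$
Thus $\|Bf\|\le\sqrt{n+k}\,\|f\|$. The lemma now follows from (2) and
$$\|Af\|-\|Bf\|\le\|Xf\|\le\|Af\|+\|Bf\|.\qquad\square$$

## 3. From low-degree vectors to eigenvalues

**Lemma 4.** *Let $k\ge0$ and $\alpha<\beta$. Suppose that $\alpha\|f\|^2\le\|Xf\|^2\le\beta\|f\|^2$ for all $\mathbb R^n$-valued $f$ of degree at most $k$. Then, for $0<v\le1$,*
$$\mathbb P\big\{W\text{ has an eigenvalue at distance at least }v^2(\beta-\alpha)\text{ from }[\alpha,\beta]\big\}\le30n\,e^{-kv}.$$

*Proof.* Let $\Pi$ be the orthogonal projection onto the space of $\mathbb R^n$-valued functions of degree at most $k$. On that space define the symmetric operator $Hf=\Pi(Wf)$. Since $\langle f,Hf\rangle=\|Xf\|^2$, the spectrum of $H$ lies in $[\alpha,\beta]$.

Put $m=\lfloor k/2\rfloor$, and regard the standard basis vectors $\mathbf e_1,\dots,\mathbf e_n$ as constant functions. For $s\le m$, the function $W^s\mathbf e_j$ has degree at most $2s\le k$. By induction, $H^s\mathbf e_j=W^s\mathbf e_j$ for these $s$. So every real polynomial $q$ of degree at most $m$ satisfies
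$$\mathbb E\operatorname{Tr}q(W)^2=\sum_{j=1}^n\|q(W)\mathbf e_j\|^2=\sum_{j=1}^n\|q(H)\mathbf e_j\|^2\le n\max_{[\alpha,\beta]}q^2.\tag{3}$$

The Chebyshev polynomial $T_m$ satisfies $T_m(\cos\phi)=\cos m\phi$ and $|T_m(\pm\cosh\phi)|=\cosh m\phi$. Take
$$q(\lambda)=T_m\Big(\frac{2\lambda-\alpha-\beta}{\beta-\alpha}\Big).$$
Then $|q|\le1$ on $[\alpha,\beta]$. If $\lambda$ is at distance at least $v^2(\beta-\alpha)$ from this interval, the argument of $T_m$ has absolute value at least $1+2v^2\ge\cosh v$. Hence $|q(\lambda)|\ge\cosh mv\ge e^{mv}/2$.

By (3) and Markov's inequality, the probability that $W$ has such an eigenvalue is at most
$$4n\,e^{-2mv}\le4e^2n\,e^{-kv}\le30n\,e^{-kv}.\qquad\square$$

## 4. Proof of Theorem 1

**Step 1: the smallest singular value.** Let $Y$ be an $M\times n$ random sign matrix with $(1+\delta/2)n\le M\le2n$, and put $k=\delta n/8$. Using $\sqrt a+\sqrt b\le\sqrt{2(a+b)}$, we get
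$$\sqrt{M-k}-\sqrt{n+k}=\frac{M-n-2k}{\sqrt{M-k}+\sqrt{n+k}}\ge\frac{\delta n/4}{\sqrt{6n}}\ge\frac{\delta\sqrt n}{10}$$
and $\sqrt{M+k}+\sqrt{n+k}\le\sqrt{8n}$.

By Lemma 3, we may apply Lemma 4 to $Y$ with $\alpha=\delta^2n/100$ and $\beta=8n$. Take $v=\delta/40$, so that $v^2(\beta-\alpha)\le\alpha/2$. This gives
$$\mathbb P\big\{\lambda_{\min}(Y^{\mathsf T}Y)\le\delta^2n/200\big\}\le30n\,e^{-\delta^2n/320}.\tag{4}$$

**Step 2: delete any $r$ rows.** Put
$$L=\log(e/\delta)\ge1,\qquad\theta=\frac{\delta^2}{20000L},\qquad r=\lfloor\theta N\rfloor\le\frac{\delta n}2.$$
We have $\theta^{\theta N}\binom Nr\le\theta^r\binom Nr\le(1+\theta)^N\le e^{\theta N}$. Also $\log(e/\theta)=\log20000+2L-1+\log L\le11L$. Therefore
$$\log\binom Nr\le\theta N\log(e/\theta)\le\frac{22\,\delta^2n}{20000}\le\frac{\delta^2n}{640}.$$
Apply (4) to each of the $\binom Nr$ matrices obtained by deleting $r$ rows of $X$. With probability at least $1-30n\,e^{-\delta^2n/640}$,
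$$\sum_{i\notin J}(Xx)_i^2\ge\frac{\delta^2n}{200}|x|^2\qquad\text{for all }x\in\mathbb R^n\text{ and all }J\subseteq[N]\text{ with }|J|=r.\tag{5}$$

**Step 3: delete the largest coordinates.** Assume (5). Given $x$, let $z=Xx$, and let $J$ index the $r$ coordinates of $z$ that are largest in absolute value. For $i\notin J$ we have $|z_i|\le\|z\|_1/(r+1)\le\|z\|_1/(\theta N)$. Hence
$$\frac{\delta^2n}{200}|x|^2\le\sum_{i\notin J}z_i^2\le\frac{\|z\|_1^2}{\theta N}.$$
Since $n\ge N/2$, it follows that
$$\frac1N\|Xx\|_1\ge\frac{\delta\sqrt\theta}{20}|x|\ge\frac{\delta^2}{3000\sqrt L}|x|.\qquad\square$$

## 5. Proof of Theorem 2

Put $k=nt/4$, $R=2\sqrt{Nn}$ and $\rho=R(1+t/2)$. Since $n\le N$,
$$2\sqrt{(N+k)(n+k)}+2k\le R(1+k/n)+Rk/n=\rho.$$
We claim that every $f$ of degree at most $k$ satisfies
$$(N+n-\rho)\|f\|^2\le\|Xf\|^2\le(N+n+\rho)\|f\|^2.$$
The upper bound follows by squaring the upper bound of Lemma 3. If $N-k\ge n+k$, the lower bound follows in the same way. Otherwise $N+n<2(n+k)\le\rho$, and the lower bound is trivial.

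Apply Lemma 4 with $\alpha=N+n-\rho$, $\beta=N+n+\rho$ and $v=\sqrt{t/6}$. Note that $\beta-\alpha\le3R$. An eigenvalue $\lambda$ with $|\lambda-(N+n)|\ge R(1+t)$ is at distance at least $Rt/2\ge v^2(\beta-\alpha)$ from $[\alpha,\beta]$. Finally, $kv=nt^{3/2}/(4\sqrt6)\ge nt^{3/2}/10$. $\square$

*Remark.* Taking $t=1$ gives $\|W\|_{\rm op}\le6N$ with probability at least $1-30n\,e^{-n/10}$. On that event, $N^{-1}\|Xx\|_1\le N^{-1/2}|Xx|\le\sqrt6\,|x|$ for all $x$. Together with Theorem 1, this bounds the distortion of the embedding by $O\big(\delta^{-2}\sqrt{\log(e/\delta)}\big)$.

## 6. The original statements follow

Let $K=2000$. If $d\ge\max(n,2)$ and $u\ge K\log d$, then $u^2/640\ge2u$ and $30n\le d^6<e^u$. Hence
$$30n\,e^{-u^2/640}<e^{-u}.\tag{6}$$

**Statement (S).** Suppose $Kn^{-1/6}\log n<\delta<1/e$. Then $n\ge2$, because $\delta n$ is a positive integer. Put $u=\delta n^{1/6}>K\log n$. Since $\delta^2n\ge u^2$, (6) shows that the failure probability in Theorem 1 is less than $\exp(-\delta n^{1/6})$. Since $\log(1/\delta)\ge1$,
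$$\frac{\delta^2}{\sqrt{\log(e/\delta)}}\ge\frac{\delta^{5/2}}{\sqrt{2\log(1/\delta)}}\ge\frac{\delta^{5/2}}{\sqrt2\,\log(1/\delta)}.$$
This proves (S). It also gives the slightly better form, with $\sqrt{\log(1/\delta)}$, that appears at the end of the proof in [1].

**Statement (E).** Take $C=K^2$ and put $u=n^{1/6}\varepsilon^{1/2}$. Since $\sqrt y\,N^{1/3}\le n^{1/3}$, the hypothesis on $\varepsilon$ gives $u\ge K\log N$. If $\lambda/N$ lies outside the interval in (E), then
$$|\lambda-(N+n)|>2\sqrt{Nn}+\varepsilon N\ge2\sqrt{Nn}\,(1+\varepsilon/2).$$
Apply Theorem 2 with $t=\varepsilon/2$. We have $nt^{3/2}/10\ge u^3/30\ge u^2/640$. By (6) with $d=N$, the probability is less than $\exp(-n^{1/6}\varepsilon^{1/2})$. This proves (E).

The remaining theorem of [1], its Theorem 2, bounds $\mathbb P\{\lambda_{\min}(W/N)\le\delta^2/8\}$ for $y=1-\delta>1/2$. It is the case $\varepsilon=\delta^2/8$ of (E), because $(1-\sqrt{1-\delta})^2>\delta^2/4$.
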